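\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ex}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[The class of Fano distributions on Grassmannians of lines]
{The class of codimension one Fano distributions on Grassmannians of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stratification by class of the space of codimension one Fano distributions of maximal index on the Grassmannian $\G(1,n)$. We classify the distributions of class at most two for every $n$. For arbitrary class $k$, we bound the class of the extension to the Pl\"ucker space by $k^3/81+O(k^2)$, independently of $n$, and we show that both the exponent and the constant are optimal. For large $n$ we compute the dimension of each stratum, find its largest component, and treat smooth linear sections.
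\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A codimension one distribution on a complex projective manifold is given by a twisted $1$-form $\omega$. Its \emph{class} is the largest integer $k$ such that $\omega\wedge(d\omega)^k\neq0$, so that foliations are the distributions of class zero. Araujo, Corr\^ea and Massarenti \cite{ACM} proposed to classify the Fano distributions of maximal index on a given Fano manifold by their class, and to describe the resulting strata of the parameter space. They did so for complete intersections, where the strata are secant varieties. Here we address the same problem for Grassmannians of lines.

\begin{say}[Distributions on Grassmannians of lines]\label{known}
Let $V$ be a vector space of dimension $m=n+1\geq4$, and let $\G=\G(1,n)\subset\p^N=\p(\ex2V)$. The space of linear forms on $\p^N$ is $E=\ex2V^*$, of dimension $M=\binom m2$. A form $\omega\in H^0(\p^N,\Omega^1_{\p^N}(2))$ of class $h$ can be written as
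$$\omega=\sum_{j=0}^h(z_{2j}dz_{2j+1}-z_{2j+1}dz_{2j})$$
with $z_0,\dots,z_{2h+1}\in E$ linearly independent. It determines the span $W\subset E$ of the $z_j$, and the symplectic form $\sigma^\vee$ on $W$ for which they are a symplectic basis. The forms of class $\leq k$ are parametrized by the secant variety $D_k=\mathbb{S}ec_{k+1}(\G(1,N))\subset\p(\ex2E)$ \cite[Section 4]{ACM}.

Let $X\subset\G$ be a smooth linear section of dimension at least four. By \cite[Theorem 1.6]{ACM} we have $H^0(X,\Omega^1_X(1))=0$, and the restriction map
$$H^0(\p^N,\Omega^1_{\p^N}(2))\to H^0(X,\Omega^1_X(2))$$
is surjective, and bijective for $X=\G$. So $\p(\ex2E)$ also parametrizes the distributions of maximal index on $\G$. We denote by $\overline D_k\supseteq D_k$ the closed subset of those of class $\leq k$ on $\G$.
\end{say}

The class may drop under restriction, and the problem is to find out when and by how much. For $n=4$, the last part of \cite[Theorem 1.6]{ACM} shows that $\overline D_0=D_0$ and determines $\overline D_1$. Later work has concentrated on foliations. Benedetti, Faenzi and Muniz \cite{BFM} proved that $\overline D_0=D_0$ for all $n$, and Benedetti, Kuster and Muniz \cite{BKM} extended this to all cominuscule Grassmannians; see also \cite{FKLM} for foliations on manifolds covered by lines. To our knowledge, no proper stratum of positive class has been described for $n\geq5$.

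Our first result settles the cases $k\leq2$. In particular, it gives the whole stratification for $\G(1,5)$. The letters $A$ and $B$ denote subspaces of $V^*$.

\begin{thm}\label{low}
Let $\omega\in H^0(\p^N,\Omega^1_{\p^N}(2))$ be a form of class greater than $k$ whose restriction to $\G(1,n)$ has class $k\leq2$. Then $k\neq0$, and the following hold.
\begin{enumerate}
\item If $k=1$, then $W=\ex2A$ with $\dim A=4$.
\item If $k=2$, then $\omega$ is of one of the following types:
\begin{enumerate}[(a)]
\item $\dim W=8$ and $W\supset\ex2A$, with $\dim A=4$;
\item $W\subseteq\ex2A$, with $\dim A=5$;
\item $\dim W=10$ and $W\supset B\wedge A$, with $\dim A=5$;
\item $\dim W=12$ and $W=B\wedge A$, with $\dim A=6$.
\end{enumerate}
In types \textup{(c)} and \textup{(d)} it is required that $B\subset A$ has dimension three, and that $\beta\wedge A$ is isotropic for $\sigma^\vee$ for every $\beta\in B$.
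\end{enumerate}
Conversely, the forms in \textup{(1)} lie in $\overline D_1$, and those in \textup{(2)} lie in $\overline D_2$. For $n\geq4$, $\overline D_1$ has exactly two irreducible components. For $n\geq5$, $\overline D_2$ has exactly five, namely $D_2$ and the closures of the four types.
\end{thm}

For arbitrary $k$, let $\kappa(k)$ be the supremum, over all $n$, of the class on $\p^N$ of a form in $\overline D_k$. Theorem~\ref{low} gives
$$\kappa(0)=0,\qquad\kappa(1)=2,\qquad\kappa(2)=5.$$
Pull-backs under projections $\G(1,n)\dashrightarrow\G(1,k+2)$ lie in $\overline D_k$, and have class up to about $k^2/4$ on $\p^N$. They turn out to be far from extremal.

\begin{thm}\label{main}
The number $\kappa(k)$ is finite for every $k\geq0$, and
$$\frac{(k-3)^3}{81}\ \leq\ \kappa(k)\ \leq\ \frac{(k+1)^3}{81}+72(k+1)^2 .$$
\end{thm}

The fact that this bound does not depend on $n$ has two consequences. The first concerns the parameter spaces.

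\begin{thm}\label{dimension}
Fix $k$ and let $n$ be sufficiently large. Then $\overline D_k$ has a unique irreducible component of maximal dimension.
\begin{enumerate}
\item If $k\leq11$, it is $D_k$, and $\dim\overline D_k=(k+1)(2M-2k-3)-1$.
\item If $k\geq12$, write $k=2(c-2)+a$ with $a\in\{0,1\}$, and set $b=\binom c2$. The component consists of the forms whose restriction to $\p(V\wedge A^\perp)$ is zero \textup{(}if $a=0$\textup{)} or integrable \textup{(}if $a=1$\textup{)}, for some $A$ of dimension $c$. Moreover,
$$\dim\overline D_k=(b+2a)M+c(m-c)-\tbinom{b+1}2-a(2b+3)-1.$$
\end{enumerate}
\end{thm}

The second carries the classification and the bound over to linear sections. For extension results in the integrable case we refer to \cite{Fi} and \cite{PV}.

\begin{thm}\label{sections}
Fix $k$ and $i$, let $n$ be sufficiently large, and let $X\subset\G(1,n)$ be any smooth linear section of codimension $i$. Then every form of class $k$ in $H^0(X,\Omega^1_X(2))$ is the restriction of a form of class $k$ on $\G(1,n)$.
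\end{thm}

For $k\geq3$ we do not determine the exact value of $\kappa(k)$, nor all the components of $\overline D_k$.

The main tool is the expansion of a family of matrices around a point of maximal rank. It goes back to Flanders \cite{Fl} and Atkinson \cite{At}, and a multilinear version, based on differentiating Schur complements, was developed by Moshkovitz and Zhu \cite{MZ}. We recall what is needed in Section~\ref{sec:forms}. Sections~\ref{sec:low} to~\ref{sec:sections} contain the proofs of the four theorems, in the order stated.

\subsection*{Notation and Conventions}
The ground field is $\C$. For a subspace $P$ of a vector space, $P^\perp$ is its annihilator in the dual space. For an alternating form $w$ and a vector $u$, we write $w(u)$ for the contraction. The \emph{support} of a set of alternating forms on $V$ is the smallest subspace of $V^*$ whose exterior algebra contains them.

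\section{Distributions and skew-symmetric forms}\label{sec:forms}

In this section we translate the problem into linear algebra.

\begin{say}[The class as a rank]
Write $\omega=\iota\sigma$, where $\sigma\in\ex2E$ is a constant $2$-form on $\ex2V$ and $\iota$ is the contraction with the radial vector field. Then $W=\sigma(\ex2V)$ and $\sigma^\vee(\sigma(p),\sigma(q))=\sigma(p,q)$. Up to nonzero constants, $\omega\wedge(d\omega)^j$ equals $\iota\sigma^{j+1}$, and its differential equals $\sigma^{j+1}$. Hence $\omega$ has class $k$ on an irreducible subvariety of $\p^N$ if and only if $\sigma$ has rank $2k+2$ on a general tangent space of its affine cone.

For $\G$, the tangent space of the cone over a plane $U\subset V$ is $T_U=U\wedge V$, and $T_U^\perp=\ex2U^\perp$. We call the rank of $\sigma$ on a general $T_U$ the \emph{tangential rank} of $\sigma$. By Paragraph~\ref{known}, it is positive when $\sigma\neq0$.
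\end{say}

We will often use that the rank of a bilinear form drops by at most $2j$ on a subspace of codimension $j$.

\begin{Lemma}\label{flanders}
\begin{enumerate}
\item Let $g:P_1\times P_2\to P_3$ be bilinear, and let $z_0\in P_1$ be general. If $g(z_0,x)=0$, then $g(P_1,x)\subseteq g(z_0,P_2)$.
\item Let $b_\tau=b_0+\tau b_1+\tau^2b_2$ be skew-symmetric forms on $P$, with $\rk b_\tau\leq\rk b_0$ for all $\tau$. Endow $H=b_0(P)\subseteq P^*$ with the symplectic form $\langle b_0(p),b_0(q)\rangle=b_0(p,q)$. For $x,y\in\ker b_0$ we have
$$b_1(x)\in H,\qquad b_1(x,y)=0,\qquad b_2(x,y)=\langle b_1(x),b_1(y)\rangle .$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The families $g(z_0+\tau z,\cdot)$ and $b_\tau$ have constant rank near $\tau=0$. So in both cases $x$ extends to a power series $x-\tau p+\cdots$ lying in the kernel. The terms of order one give $g(z,x)=g(z_0,p)$ and $b_1(x)=b_0(p)$, respectively. In the second case write also $b_1(y)=b_0(q)$. The terms of order two, evaluated on $y$, give $b_2(x,y)=b_1(p,y)=b_0(p,q)$.
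\end{proof}

\begin{say}[Linear projections of $\G$]
Let $W\subseteq E$ be any subspace. For $u\in V$ set
$$W(u)=\{w(u):w\in W\}\subseteq u^\perp,\qquad W_u=\{w\in W:w(u)=0\}.$$
For general $u$, define $d_1(W)=\dim W(u)$ and, recursively, $d_{j+1}(W)=d_j(W_u)$. Then $\dim W=\sum d_j$. The number $t(W)=d_1+d_2$ is the rank of the restriction $W\to T_U^*$ for general $U$, that is, the dimension of the image in $W^*$ of the cone over $\G$. Set $\mu(0)=0$ and $\mu(t)=t+\binom{\lfloor(t-1)/2\rfloor}2$ for $t\geq1$.
\end{say}

\begin{Lemma}\label{numbers}
\begin{enumerate}
\item If $d_j>0$, then $d_{j+1}<d_j$.
\item If $d_2=d_1-1\geq1$, then $W\subseteq\ex2A$ with $\dim A=d_1+1$.
\item If $d_3=d_2-1\geq1$, there is $A$ of dimension $d_2+2$ such that $W_u\subseteq\ex2(A\cap u^\perp)$ for general $u$.
\item $\dim W\leq\mu(t(W))$. If equality holds and $t(W)=2c-3\geq5$, then $W=\ex2A$ with $\dim A=c$.
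\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u,v,z$ be general. Lemma~\ref{flanders}(1) gives $W_u(v)\subseteq W(u)\cap W(v)$. This is a proper subspace of $W(u)$ if $W(u)\neq0$, since it lies in $v^\perp$. Now (1) follows by recursion.

Suppose that $A_u\subseteq u^\perp$ are subspaces of dimension $d\geq2$, depending rationally on $u$, with $\dim(A_u\cap A_v)\geq d-1$. Then $A_u\neq A_v$, and $A_z$ does not contain $A_u\cap A_v$. So $A_z\cap A_u$ and $A_z\cap A_v$ are distinct hyperplanes of $A_z$. Thus a general $A_z$ lies in the fixed space $A_u+A_v$, of dimension $d+1$.

Taking $A_u=W(u)$ proves (2). For (3), take for $A_u$ the support of $W_u$. It has dimension $d_2+1$ by (2), and $A_u\cap A_v$ contains the support of $W_u\cap W_v$, which has dimension at least $d_3+1=d_2$.

Finally, for $W\neq0$, (1) gives $\dim W\leq t(W)+\binom{d_2}2$ and $2d_2<t(W)$. In the case of equality in (4) we get $(d_1,d_2)=(c-1,c-2)$ and $\dim W=\binom c2$, so (2) applies.
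\end{proof}

\section{Distributions of class at most two}\label{sec:low}

In this section we prove Theorem~\ref{low}. Let $\sigma\neq0$ have tangential rank $2r\leq6$, let $u,v\in V$ be general, and set $U=\langle u,v\rangle$. Let $K\subset V\oplus V$ be the space of pairs $(x,y)$ such that $u\wedge x+v\wedge y$ is in the radical of $\sigma|_{T_U}$. It has codimension $2r$. Set
$$Z=\{\sigma(u\wedge x+v\wedge y):(x,y)\in K\}\subseteq W\cap\ex2U^\perp,\qquad e=\dim Z.$$
The space $Z$ is isotropic for $\sigma^\vee$, and
\begin{equation}\label{basic}
d_1=\dim\sigma(v\wedge V),\qquad t(W)=\dim\sigma(T_U)=2r+e,\qquad \dim W\geq2r+2e .
\end{equation}
The main work is in the case $e\geq2$.

\begin{Lemma}\label{threeform}
If $e\geq2$, then $r=3$, $d_1=5$ and $d_2=e+1\in\{3,4\}$. Moreover, there is a nonzero $\psi\in\ex3V^*$ such that, for general $u$ and $v$,
$$\psi(v)\in\sigma(v\wedge V)\qquad\text{and}\qquad Z\subseteq\psi(u,v)\wedge V^*.$$
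\end{Lemma}

\begin{proof}
Let $J,J'\subseteq V$ be the two projections of $K$. By symmetry they have the same codimension $c\leq r$. Note that $(v,u)\in K$. If $c=r$, then $K=J\oplus J'$ contains $(v,0)$, which means that $\omega|_{\G}$ vanishes at the general point $U$. Hence $c\leq r-1\leq2$.

Take $(x_j,y_j)\in K$, with images $\nu_j\in Z$. Replacing $u$ by $u+\tau z$ in the pull-back of $\sigma$ to $V\oplus V$, we obtain from Lemma~\ref{flanders}(2) that
\begin{equation}\label{first}
\nu_1(x_2)=\nu_2(x_1)\quad\text{in }V^*.
\end{equation}
So $\nu_1(x_2,x_3)$ is symmetric in the indices $1,2$ and skew in $2,3$, and hence zero. Thus $Z$ vanishes on $J\times J$, and $c\geq1$.

The vectors $y$ with $(0,y)\in K$ form a subspace of codimension $2r-c$, and satisfy $\sigma(v\wedge y)\in\ex2J^\perp$ by \eqref{first}. Therefore $d_1\leq2r-c+\binom c2=2r-1$. The inequalities
$$2r+2\leq t(W)\leq2d_1-1\leq4r-3$$
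now give the numerical assertions.

Let $R\subseteq V$ be the kernel of the form $(x,y)\mapsto\sigma(v\wedge x,v\wedge y)$, and set $W^\circ=\sigma(v\wedge R)\subseteq W_v$. Since $\codim R$ is even and $\codim R+\dim W^\circ=d_1=5$, the dimension of $W^\circ$ is odd. The elements of $W^\circ$ vanish on $u\wedge x+v\wedge y$ for $(x,y)\in K$, so $W^\circ(u)\subseteq J^\perp$. As $W^\circ$ does not depend on $u$, we get $d_1(W^\circ)\leq2$. By Lemma~\ref{numbers}, either $\dim W^\circ=1$, or $W^\circ=\ex2B'$ with $\dim B'=3$ and $\codim R=2$.

Assume the latter, and write $\nu_x=\sigma(v\wedge x)$. Replacing $v$ by $v+\tau z$ in the form defining $R$, we get $\nu_x(y)=\nu_y(x)$ for $x,y\in R$. As before, $W^\circ$ vanishes on $R\times R$, so $R\cap B'^\perp$ has codimension at most one in $R$. For $x\in R\cap B'^\perp$ we have $\nu_x(R)=0$, that is, $\nu_x$ lies in the line $\ex2R^\perp$. This gives $\dim W^\circ\leq2$, a contradiction.

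So $W^\circ$ is spanned by one form $w_v$, and $0\neq w_v(u)\in J^\perp$. If $(0,y)\in K$, then $\sigma(v\wedge y)$ lies in $W^\circ$ and kills $u$, so it is zero. Hence $5=d_1\leq6-c$ and $c=1$. It follows that $Z\subseteq w_v(u)\wedge V^*$, and likewise $Z\subseteq w_u(v)\wedge V^*$. Since $\dim Z\geq2$, the covectors $w_v(u)$ and $w_u(v)$ are proportional.

Normalize $v\mapsto w_v$ to be a homogeneous polynomial map of degree $d$ that does not vanish in codimension one. Then $w_v(u)$ and $w_u(v)$ are proportional polynomial maps on $V\times V$. Neither vanishes in codimension one, because a nonzero skew form has rank at least two. So they differ by a constant, and comparing bidegrees gives $d=1$. As $w_v(v)=0$, we have $w_v=\psi(v)$ for a $3$-form $\psi$.
\end{proof}

\begin{Lemma}\label{exotic}
If $e\geq2$, then $\omega$ is of type \textup{(c)} or \textup{(d)}.
\end{Lemma}

\begin{proof}
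If $e=3$, then $W\subseteq\ex2A$ with $\dim A=6$ by Lemma~\ref{numbers}(2). Since $\dim W$ is even, \eqref{basic} gives $\dim W\in\{12,14\}$. If $e=2$, then \eqref{basic} and Lemma~\ref{numbers}(1) give $\dim W=10$ and $(d_1,d_2,d_3)=(5,3,2)$. In this case let $A$ be the $5$-dimensional space of Lemma~\ref{numbers}(3). Then $W\neq\ex2A$, since $d_1=5$.

In both cases $\dim A=e+3$ and $\ex2A\not\subseteq W$. Moreover $W_v\subseteq\ex2A$ for general $v$, so $\psi\in\ex3A$. Comparing dimensions we get
\begin{equation}\label{Z}
Z=\psi(u,v)\wedge(A\cap U^\perp).
\end{equation}

Let $\zeta\in\ex2A^*$ annihilate $W\cap\ex2A$, and replace $u,v$ by their images in $A^*$. By \eqref{Z} we have $\zeta(\psi(u,v))\in\langle u,v\rangle$. For fixed $v$, the endomorphism $u\mapsto\zeta(\psi(u,v))$ of $A^*$ therefore kills $v$ and induces a scalar on $A^*/\C v$. Its trace is a multiple of the pairing of $\zeta$ with $\psi(v)\in W$, so the scalar is zero. Thus $\zeta(\psi(u,v))$ lies in $\C v$, by symmetry also in $\C u$, and so it vanishes.

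We have shown that every such $\zeta$ kills the support $B$ of $\psi$. Hence $W\supseteq B\wedge A$. Taking $\zeta\neq0$ gives $\dim B\leq\dim A-2\leq4$. So $\psi$ is decomposable and $\dim B=3$.

By \eqref{Z}, the space $\beta\wedge P$ is isotropic for a general $P\subset A$ of codimension two and $\beta\in P\cap B$. The pairs $([\beta],P)$ with $\beta\in P\cap B$ form an irreducible variety, so this holds for all of them. Since $\dim P\geq3$, it follows that $\beta\wedge A$ is isotropic for all $\beta\in B$.

It remains to exclude $\dim W=14$. In that case we may assume that $V=A^*$, and then $\ker\sigma$ is a line. The preimage of $\C\psi(v)$ under $\sigma:\ex2V\to W$ has dimension two. By Lemma~\ref{threeform}, it contains a nonzero bivector $v'\wedge y$ for general $v'$ in the $4$-dimensional space $\C v+B^\perp$. This is impossible, because the planes of the decomposable bivectors in a pencil sweep out a subset of $V$ of dimension at most three.
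\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Here $r=k+1$ and $\dim W\geq2r+2$. By Lemmas~\ref{threeform} and~\ref{exotic} we may assume that $e\leq1$. Then $t(W)\leq2r+1<\dim W$, so $d_3\geq1$ and $t(W)\geq5$. This rules out $r=1$. If $r=2$, the sequence $(d_j)$ is $(3,2,1)$, and Lemma~\ref{numbers}(2) gives (1). If $r=3$, either the sequence is $(5,2,1)$ and Lemma~\ref{numbers}(3) gives type (a), or it begins with $(4,3)$ and Lemma~\ref{numbers}(2) gives type (b).

Conversely, $t(W)=5$ in (1), and $t(W)\leq7$ in types (a) and (b). In types (c) and (d), let $\beta$ span $B\cap U^\perp$. Then $\sigma(T_U)$ is $\sigma^\vee$-orthogonal to the isotropic space $\beta\wedge(A\cap U^\perp)$. So the tangential rank is at most $\dim W-2(\dim A-3)=6$.

Next we check that types (c) and (d) occur. Write $A=B\oplus A'$, so that $B\wedge A=\ex2B\oplus(B\otimes A')$. A skew form $\pi$ on this space makes every $\beta\wedge A$ isotropic if and only if
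\begin{itemize}
\item[-] $\pi$ vanishes on $\ex2B$;
\item[-] $\pi(\beta_1\wedge\beta_2,\beta_3\wedge\alpha)=\lambda(\alpha)\det(\beta_1,\beta_2,\beta_3)$ for $\alpha\in A'$, with $\lambda\in A'^*$;
\item[-] the restriction of $\pi$ to $B\otimes A'$ lies in $\ex2B^*\otimes S^2A'^*$.
\end{itemize}
These forms constitute a vector space of dimension $11$ if $\dim A=5$, and $21$ if $\dim A=6$. For $\lambda\neq0$ we have $\rk\pi=6+\rk\pi|_{B\otimes\ker\lambda}$. If $\dim A=5$, a general $\pi$ has rank $8$, and extends to a symplectic form on a $10$-dimensional $W$. If $\dim A=6$, a general $\pi$ has rank $12$. Indeed, for bases $p_1,p_2,p_3$ of $B^*$ and $q_1,q_2$ of $(\ker\lambda)^*$, the Pfaffian of
$$(p_1\wedge p_2)\otimes q_1^2+(p_1\wedge p_3)\otimes q_1q_2+(p_2\wedge p_3)\otimes q_2^2$$
has exactly one nonzero term.

Let $n\geq5$. Each type is parametrized by successive choices of $A$, $B$, $W$ and the form, and so it is irreducible. In each type a general $W$ determines $A$, and also $B$ when present. Counting parameters gives the following table.
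$$\begin{array}{c|ccccc}
&D_2&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\\hline
\text{general }\dim W&6&8&10&10&12\\
\text{dimension}&6M-22&2M+4m-5&5m+19&M+5m-10&6m-7
\end{array}$$
Since $\dim W$ can only drop under specialization, the table excludes all inclusions between the five closures except (c)$\,\subset\,$(b), (b)$\,\subset\,$(c) and (b)$\,\subset\,$(d). The first fails because a general $W$ of type (c) contains a form of rank at least six. The second fails because condition (c) is closed among the forms with $\dim W=10$, and cuts out a set of dimension at most $6+19$ in $\p(\ex2\ex2A)=\p^{44}$. The third fails because $W\subseteq B\wedge V^*$, for some $B$ of dimension three, on the whole closure of (d).

Finally, for $n\geq4$ the forms in (1) are an irreducible family of dimension $4m-2$, disjoint from $D_1$, and $\dim D_1=4M-11>4m-2$.
\end{proof}

\section{Distributions of arbitrary class}\label{sec:main}

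In this section we prove Theorem~\ref{main}. We begin with the examples. They exploit the growth of the rank under partial transposition, a phenomenon familiar in quantum information theory (see \cite{CHLW}).

\begin{Proposition}\label{examples}
If $c\geq3$, $s\geq0$ and $3s+2c\leq k+5$, then $\kappa(k)\geq sc^2+\binom c2-1$.
\end{Proposition}

\begin{proof}
Let $C$ be a vector space of dimension $c$, and $(S,\epsilon)$ a symplectic space of dimension $2s$. Set $Y=\Hom(C,S)\oplus\ex3C^*$ and $V=C\oplus Y$. We define $\sigma$ on the quotient
$$\ex2V/\ex2Y=\big(C\otimes\Hom(C,S)\big)\oplus\big(\ex2C\oplus(C\otimes\ex3C^*)\big)$$
as an orthogonal sum $\sigma_1\oplus\sigma_2$. The first summand is
$$\sigma_1(u\otimes x,v\otimes y)=\epsilon(x(v),y(u))-\tfrac12\epsilon(x(u),y(v)).$$
This is the tensor product of $\epsilon$ with the form $\tr(gh)-\frac12\tr(g)\tr(h)$ on $\End(C)$, which is nondegenerate since $c\neq2$. For $\sigma_2$, the spaces $\ex2C$ and $C\otimes\ex3C^*$ are isotropic, and $\sigma_2(u\otimes\psi,z\wedge z')=\psi(u,z,z')$. Thus $\rk\sigma=2sc^2+2\binom c2$.

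Let $U\subset V$ be a general plane, with image $\overline U\subset C$. The subspace $\ex2U+U\wedge Y$ has codimension $2(c-2)$ in $T_U$, and maps into $\ex2\overline U\oplus(\overline U\otimes Y)$. On this space $\sigma_2$ vanishes, and $\sigma_1$ factors through $\End(\overline U)\otimes S$. The above trace form has rank three on $\End(\overline U)$. So the tangential rank is at most $6s+4(c-2)\leq2k+2$.
\end{proof}

The next result shows that, up to an error of quadratic size, every form is controlled by a structure of the same kind.

\begin{Proposition}\label{upper}
If $\sigma$ has tangential rank $2r$, there are integers $c,s\geq0$ such that
$$3s+2c\leq r\qquad\text{and}\qquad\rk\sigma\leq2sc^2+144r^2 .$$
\end{Proposition}

\begin{proof}
Fix a general plane $U\subset V$ and a nonzero skew form $[\ ,\ ]$ on $U$. For $u\in U$ write $u^\circ=[u,\cdot\,]\in U^*$.

\smallskip\noindent\emph{Step 1: a second order identity.}
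For $\xi\in\Hom(U,V)$, consider the forms
$$b_\tau(u\otimes x,v\otimes y)=\sigma\big((u+\tau\xi u)\wedge x,(v+\tau\xi v)\wedge y\big)$$
on $U\otimes V$. Lemma~\ref{flanders}(2) applies to them, and $H\subseteq U^*\otimes V^*$ has dimension $2r$. The space $L=\{x\in V:U\otimes x\subseteq\ker b_0\}$ has codimension at most $4r$.

For $z\in V$ and $x\in L$, define $f_{z,x}\in\Hom(U,V^*)$ by $f_{z,x}(u)=\sigma(u\wedge x,z\wedge\cdot\,)$. For $u\in U$ and $\ell\in U^*$, let $\Phi_{u,\ell}(z,x)\in H$ be the element $b_1(u\otimes x)$ associated with $\xi=\ell\otimes z$. Explicitly,
$$\Phi_{u,\ell}(z,x)(v\otimes y)=\ell(u)\,\sigma(z\wedge x,v\wedge y)+\ell(v)\,\sigma(u\wedge x,z\wedge y).$$
This defines a bilinear map $\Phi:V\times L\to\Hom(U\otimes U^*,H)$. Since $\Phi_{u,u^\circ}(z,x)=u^\circ\otimes f_{z,x}(u)$, the value $\Phi(z,x)$ determines $f_{z,x}$ linearly.

Now take $u,v\in U$ and $\xi=v^\circ\otimes z+u^\circ\otimes z'$. Apply the formula for $b_2$ to $u\otimes x$ and $v\otimes y$, where $x,y\in L$. The part that is bilinear in $(z,z')$ reads
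\begin{equation}\label{second}
\begin{aligned}
-[u,v]^2\,\sigma(z\wedge x,z'\wedge y)={}&\langle\Phi_{u,v^\circ}(z,x),\Phi_{v,u^\circ}(z',y)\rangle\\
&+\langle u^\circ\otimes f_{z',x}(u),\,v^\circ\otimes f_{z,y}(v)\rangle .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: the integers $c$ and $s$.}
Fix a general $z_0\in V$ and set $L'=\{x\in L:\Phi(z_0,x)=0\}$. It has codimension at most $12r$ in $V$. Let $\cE\subseteq\Hom(U,V^*)$ be the span of the $f_{z,x}$ with $z\in V$ and $x\in L'$. By Lemma~\ref{flanders}(1) applied to $\Phi$, every element of $\cE$ equals $f_{z_0,y}$ for some $y\in L$.

For $z=z_0$ and $x\in L'$, the first term on the right of \eqref{second} vanishes. Hence there is a bilinear form $\epsilon$ on $\cE$, necessarily skew, such that
\begin{equation}\label{eps}
\langle u^\circ\otimes f(u),\,v^\circ\otimes g(v)\rangle=[u,v]^2\,\epsilon(f,g)\qquad(u,v\in U,\ f,g\in\cE).
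\end{equation}
Let $\cE_0$ be its radical, and set $S=\cE/\cE_0$, $2s=\dim S$, and $c=\dim\cE_0(u)$ for general $u\in U$.

Consider the linear map $S^2U\otimes\cE\to H$ given by $u^2\otimes f\mapsto u^\circ\otimes f(u)$. By \eqref{eps}, it pulls the symplectic form back to the tensor product of $\epsilon$ with a nondegenerate form on $S^2U$. So the symplectic form has rank $6s$ on the image. The radical of the image contains $(u^\circ\otimes\cE_0(u))\oplus(v^\circ\otimes\cE_0(v))$, which has dimension $2c$ for general $u,v$. Therefore $2r=\dim H\geq6s+4c$.

\smallskip\noindent\emph{Step 3: if $x\in L'$, $0\neq u\in U$ and $z\in\cE_0(u)^\perp$, then $f_{z,x}\in\cE_0$.}
Fix $x$ and set $\nu_u=\sigma(u\wedge x)\in E$. It is linear in $u$, and it lies in $\ex2\cE(u)$ because $\nu_u(z)=f_{z,x}(u)$ for all $z\in V$.

For $g\in\cE$ and $0\neq v\in U$, the functional $\langle\,\cdot\,,v^\circ\otimes g(v)\rangle$ on $H$ is the evaluation at some element of $U\otimes V$. Contracting this element with $u^\circ$ gives a vector $p_{g,v}(u)\in V$, linear in $u$. By \eqref{eps},
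\begin{equation}\label{dual}
f(u)\big(p_{g,v}(u)\big)=[u,v]^2\,\epsilon(f,g)\qquad\text{for all }f\in\cE .
\end{equation}
Thus, as a functional on $\cE(u)$, the vector $p_{g,v}(u)/[u,v]^2$ does not depend on $v$. So for $g,g'\in\cE$ the rational function
$$u\longmapsto\nu_u\big(p_{g,v}(u),p_{g',v}(u)\big)/[u,v]^4$$
does not depend on $v$. Two independent choices of $v$ show that it has no poles. It is homogeneous of degree $-1$, and hence it is zero.

Fix $u$ and $v$ with $[u,v]=1$, and write $p=p_{g,v}(u)$. By \eqref{dual}, the vanishing just proved says that $\epsilon(f_{p,x},g')=0$ for all $g'$, that is, $f_{p,x}\in\cE_0$. For $z\in\cE_0(u)^\perp$ we obtain
$$\epsilon(f_{z,x},g)=\nu_u(z,p)=-f_{p,x}(u)(z)=0 .$$
As $g$ is arbitrary, $f_{z,x}\in\cE_0$.

\smallskip\noindent\emph{Step 4: conclusion.}
Take general $u,v$ with $[u,v]=1$, and set $C=V/\cE_0(u)^\perp$, of dimension $c$. By Step 3, each $x\in L'$ defines an element $z\mapsto f_{z,x}\bmod\cE_0$ of $\Hom(C,S)$. View \eqref{second} as an identity of bilinear forms in $z\otimes x$ and $z'\otimes y$ on $V\otimes L'$. The first term on the right has rank at most $2r$. The second equals $\epsilon(f_{z',x},f_{z,y})$, so it factors through $C\otimes\Hom(C,S)$. Hence $\sigma$ has rank at most $2r+2sc^2$ on $V\wedge L'$. This subspace has codimension at most $\binom{12r}2$ in $\ex2V$, and so
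$$\rk\sigma\leq2r+2sc^2+12r(12r-1)\leq2sc^2+144r^2.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In Proposition~\ref{upper}, the inequality between the arithmetic and geometric means of $3s,c,c$ gives $sc^2\leq r^3/81$. A form in $\overline D_k$ has $r\leq k+1$, and its class on $\p^N$ is $\frac12\rk\sigma-1$. This proves the upper bound. The lower bound is trivial for $k\leq3$. For $k\geq4$, apply Proposition~\ref{examples} with $s=\lfloor(k+5)/9\rfloor\geq(k-3)/9$ and $c=3s$.
\end{proof}

\section{The dimension of the strata}\label{sec:dimension}

In this section we prove Theorem~\ref{dimension}. The point is that only the forms of small rank in $W$ can be responsible for a drop of the class.

\begin{Lemma}\label{small}
Let $W\subseteq E$ be a subspace, let $X\subseteq\G$ be irreducible of codimension $i$, and let $W^s$ be the span of the elements of $W$ of rank at most $\dim W+i$. Then $W\cap\ex2U^\perp\subseteq W^s$ for general $U\in X$.
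\end{Lemma}

\begin{proof}
The planes in the kernel of a form of rank $q$, if there are any, form a subvariety of codimension $2q$ in $\G$. So the planes killed by some element of $W$ of rank greater than $\dim W+i$ lie in a subvariety of codimension greater than $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Let $[\sigma]\in\overline D_k$, and view $\sigma$ as a symplectic form on $W^*$. Let $W^s$ be as in Lemma~\ref{small} for $X=\G$, and let $P\subseteq W^*$ be its annihilator, of dimension $g=\dim W/W^s$. For general $U$, the image $T$ of $T_U$ in $W^*$ contains $P$.

Write $P=P_0\oplus P_1$, where $P_0$ is the radical of $\sigma|_P$ and $\dim P_1=2j$. Splitting $W^*$ into $P_1$ and its orthogonal gives $\sigma=\sigma_1+\sigma'$, with $\rk\sigma_1=2j$ and $\ker\sigma'=P_1$. Set $F=\sigma(P_0)\subseteq W$ and $t=t(F)$. The isotropic subspace $P_0\subseteq T$ pairs with $T$ with rank $t$. Hence
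\begin{equation}\label{count}
2k+2\ \geq\ \rk\sigma|_{T_U}=2j+2t+\rk\sigma'|_{T_U\cap F^\perp}.
\end{equation}
By Lemma~\ref{numbers}(4),
$$g=2j+\dim F\leq2k+2+\mu(t)-2t,\qquad0\leq t\leq k+1 .$$

The function $\mu(t)-2t$ is zero at $t=0$, negative for $1\leq t\leq12$, and equal to $2$ at $t=13$. From there on it increases strictly along the odd integers, and it drops by one from each odd integer to the next even one. So its maximum on $[0,k+1]$ is attained only at $t=0$ if $k\leq11$, and only at $t=2c-3$ if $k\geq12$. Thus $g\leq g_0$, where $g_0=2k+2$ in the first case and $g_0=b+2a$ in the second.

Let $\Sigma$ be $D_k$ if $k\leq11$. If $k\geq12$, let $\Sigma$ be the set of $[\sigma]$ with $\rk\sigma|_{V\wedge A^\perp}\leq2a$ for some $A$ of dimension $c$. It is closed and irreducible. It lies in $\overline D_k$, because $U\wedge A^\perp$ has codimension $2c-3$ in a general $T_U$.

We claim that $g=g_0$ implies $[\sigma]\in\Sigma$. Indeed, in that case $j+t=k+1$, so $\sigma'$ vanishes on $T_U\cap F^\perp$ by \eqref{count}. If $k\leq11$, then $F=0$, so $\sigma'=0$ and $[\sigma]\in D_k$. If $k\geq12$, then $j=a$, and $F=\ex2A$ with $\dim A=c$ by Lemma~\ref{numbers}(4). So $\sigma'(u\wedge x,v\wedge y)=0$ for $x,y\in A^\perp$ and general, hence all, $u,v\in V$. This proves the claim.

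By Theorem~\ref{main}, $\dim W\leq\rho:=2\kappa(k)+2$. If $[\sigma]\in\overline D_k\setminus\Sigma$, then $W$ is spanned by at most $g_0-1$ arbitrary forms and at most $\rho$ forms of rank $\leq\rho$. Therefore
$$\dim(\overline D_k\setminus\Sigma)\leq(g_0-1)M+\rho^2m+\rho^2 .$$

It remains to compute $\dim\Sigma$. The formula in (1) is the dimension of the variety of skew forms of rank $\leq2k+2$. In case (2), the pairs $(A,[\sigma])$ form a variety of dimension
$$c(m-c)+\tbinom M2-\tbinom{M-b}2+a\big(2(M-b)-3\big)-1,$$
which is the number in the statement. For a general pair, $W$ is the sum of $\ex2A$ and a general subspace of dimension $g_0$. For large $n$ its elements of rank two all lie in $\ex2A$, so $\sigma$ determines $A$. In both cases $\dim\Sigma=g_0M+O(m)$, which exceeds $\dim(\overline D_k\setminus\Sigma)$ for large $n$.
\end{proof}

\section{Linear sections}\label{sec:sections}

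In this section $X$ is a smooth linear section of $\G$ of codimension $i$, cut out by a subspace $\Lambda\subset E$ of dimension $i$. A quantity is called \emph{bounded} if it has a bound depending only on $k$ and $i$, and $n$ is assumed to be large. We have
\begin{equation}\label{largerank}
\rk h\geq m-i-1\qquad\text{for all }0\neq h\in\Lambda .
\end{equation}
Otherwise the planes in $\ker h$ would form a variety of dimension at least $2i$. It would meet $X$, at a point where the intersection is not transverse.

By Paragraph~\ref{known}, a form of class $k$ in $H^0(X,\Omega^1_X(2))$ is induced by some $\sigma\in\ex2E$, which we fix.

\begin{Lemma}\label{bounded}
The rank of $\sigma$ is bounded.
\end{Lemma}

\begin{proof}
For every $U\in X$, the rank of $\sigma|_{T_U}$ is at most $q=2k+2+2i$. Every $x\in V$ lies in such a plane, so the skew form $\eta_x(u,v)=\sigma(x\wedge u,x\wedge v)$ has rank at most $q$.

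The skew part of the bilinear form $(x,y)\mapsto\sigma(u\wedge x,v\wedge y)$ is $\frac14(\eta_{u+v}-\eta_{u-v})$, of rank at most $2q$. Its symmetric part $Q_{u\wedge v}$ depends linearly on $u\wedge v$. It satisfies $Q_{u\wedge v}(x,x)=\eta_x(u,v)$, and has rank at most $2q$ if $\langle u,v\rangle\in X$. By Theorem~\ref{main}, it is enough to bound $\rk Q_{u\wedge v}$ for general $u,v$.

Let $V'\subset V$ be a general subspace of dimension $q+i+2$. By Kleiman's transversality theorem, $\Lambda$ cuts out a smooth section $X'$ of codimension $i$ in the Grassmannian of planes of $V'$. By \eqref{largerank} for $X'$, the nonzero elements of $\Lambda$ have rank greater than $q$ on $V'$. Since Grassmannians are arithmetically Cohen--Macaulay, the cone over $X'$ spans $\ex2V'\cap\Lambda^\perp$. Hence the common kernel $L\subseteq V$ of the forms $Q_\zeta$, for $\zeta\in\ex2V'\cap\Lambda^\perp$, has bounded codimension.

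For $x\in L$, the form $\eta_x$ vanishes on $\ex2V'\cap\Lambda^\perp$, so it agrees on $V'$ with an element of $\Lambda$. Comparing ranks gives $\eta_x|_{V'}=0$. Thus, for $u,v\in V'$, the form $Q_{u\wedge v}$ vanishes on $L$, and its rank is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
By Lemma~\ref{bounded}, the space $W^+=W+\Lambda$ has bounded dimension. Let $W^s\subseteq W^+$ be the subspace given by Lemma~\ref{small} for $W^+$ and $X$. Then $W^s\subseteq\ex2A$ for some $A$ of bounded dimension, at least two. By \eqref{largerank}, $W^s\cap\Lambda=0$. Choose a decomposition $W^+=W'\oplus\Lambda$ with $W^s\subseteq W'$, and let $\sigma'\in\ex2W'$ be the projection of $\sigma$. It induces the same form on $X$ as $\sigma$. To see that it has class $k$ on $\G$, it suffices to show that the cones over $X$ and $\G$ have images of the same dimension in $W'^*$, since the images then have the same closure.

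First, the projection from $X$ to the Grassmannian of planes in $A^*$ is dominant. Indeed, for $0\neq h\in\Lambda$, the vectors $u$ with $h(u,A^\perp)=0$ form a subspace of codimension at least $m-i-1-\dim A\geq i$. So for general $u$ the map $\Lambda\to(A^\perp)^*$, $h\mapsto h(u)$, is injective. Any $v$ can then be modified by an element of $A^\perp$ so that $h(u,v)=0$ for all $h\in\Lambda$.

By Lemma~\ref{small}, $W^+\cap\ex2U^\perp=W^s\cap\ex2U^\perp$ both for general $U\in X$ and for general $U\in\G$. This space depends only on the image of $U$ in $A^*$, so it has the same dimension $\delta$ in the two cases.

Finally, let $U\in X$ be general. An element $w\in W'$ vanishes on the tangent space $T_U\cap\Lambda^\perp$ if and only if $w+h\in\ex2U^\perp$ for some $h\in\Lambda$. In that case $w+h\in W^s\subseteq W'$, so $h=0$. Therefore both images have dimension $\dim W'-\delta$.
\end{proof}

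\begin{thebibliography}{CHLW}

\bibitem[ACM]{ACM} C.~Araujo, M.~Corr\^ea, A.~Massarenti, \emph{Codimension one Fano distributions on Fano manifolds}, Commun. Contemp. Math. 20 (2018), 1750058. Numbering refers to arXiv:1702.04751, February 2017.

\bibitem[At]{At} M.~D.~Atkinson, \emph{Primitive spaces of matrices of bounded rank II}, J. Austral. Math. Soc. Ser. A 34 (1983), 306--315.

\bibitem[BFM]{BFM} V.~Benedetti, D.~Faenzi, A.~Muniz, \emph{Codimension one foliations on homogeneous varieties}, arXiv:2209.06487.

\bibitem[BKM]{BKM} V.~Benedetti, C.~Kuster, A.~Muniz, \emph{Minimal-degree foliations on cominuscule Grassmannians}, arXiv:2604.05553.

\bibitem[CHLW]{CHLW} J.~Cadney, M.~Huber, N.~Linden, A.~Winter, \emph{Inequalities for the ranks of multipartite quantum states}, Linear Algebra Appl. 452 (2014), 153--171.

\bibitem[Fi]{Fi} M.~Figueira, \emph{Extensions and restrictions of holomorphic foliations}, arXiv:2212.02237.

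\bibitem[FKLM]{FKLM} M.~Figueira, C.~Kuster, R.~Lizarbe, A.~Muniz, \emph{Degree-one foliations on complete intersections}, arXiv:2507.08090.

\bibitem[Fl]{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem[MZ]{MZ} G.~Moshkovitz, D.~G.~Zhu, \emph{Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

\bibitem[PV]{PV} P.~Perrella, S.~Velazquez, \emph{Extendability of foliations}, arXiv:2411.04039.

\end{thebibliography}
\end{document}
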